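\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\title{Torsion, Cold Dark Matter and Dark Radiation\\ in Inhomogeneous Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mahato obtained dark matter, dark radiation and vacuum energy from one scalar field, using a Lagrangian in which the Nieh-Yan density multiplies the curvature scalar. His result holds for one FRW solution, to which two functions in the Lagrangian are fitted. We modify the Lagrangian, with a Weyl invariant term containing a closed three-form, so that the same three components appear in every solution with closed spatial sections. No symmetry is assumed, no function is fitted, and the three amounts are independent integration constants. The dark sector has one local degree of freedom, does not couple directly to the Dirac field, and has exactly zero sound speed. We show that k-essence and the usual mimetic and two-measure models cannot combine these properties. We also prove that gravity with this dark sector has a well posed Cauchy problem, and that its ever-expanding FRW solutions are nonlinearly stable to the future. The price is that the pressure depends on the total volume of space.

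\vspace{2mm}
\noindent\textbf{PACS:} 04.20.Fy, 04.20.Ex, 95.35.+d

\vspace{2mm}
\noindent\textbf{KEY WORDS:} Nieh-Yan Density, Torsion, Dark Matter, Dark Radiation, Nonlinear Stability
\end{abstract}

\section{Introduction}

Since the work of Brans and Dicke \cite{BD}, a scalar field has been the most common addition to the metric of General Relativity. If its gradient is timelike it can behave as a perfect fluid \cite{GM}, and one may ask how much of the dark content of the universe a single such field can supply. Reproducing the expansion history is only part of the task. The field must also cluster, which requires a very small sound speed.

Riemann-Cartan geometry offers a further ingredient, the Nieh-Yan density \cite{NY}. This four-form is exact, so it affects the dynamics only when it multiplies something else. Mahato used its product with the curvature scalar as a gravitational Lagrangian \cite{M1}, and then added a scalar field \cite{M2} and a Dirac field \cite{M3}. In \cite{M3} the scalar does not interact with the spinor, and its FRW energy density is a sum of terms proportional to $a^{-3}$, $a^{-4}$ and $a^0$. The derivation assumes $\phi^2\propto a^{-3}$ and then determines two functions in the Lagrangian. These functions contain the constants of the solution, including the ratio of baryons to dark matter.

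Two of the three components are now well understood. Vacuum energy is an integration constant in unimodular gravity \cite{HT}. Dust is an integration constant in Ho\v{r}ava-Lifshitz gravity \cite{Muk} and in Lagrange multiplier or mimetic models \cite{LSV,CM,CMV}. One scalar coupled to two volume forms gives both at once, in any geometry \cite{GSY,GNP}. Recently, the canonical scalar theories with transverse diffeomorphism invariance and zero sound speed have been classified, and shown to be of mimetic type \cite{Silent}. In all these scalar models the pressure is constant or is a prescribed function of the field. A radiation term can therefore be fitted to a chosen history, but it loses its $a^{-4}$ scaling when the history changes.

The purpose of this article is to obtain the third component on the same footing as the other two. We give a Lagrangian of Mahato's type for which the splitting into dark matter, dark radiation and vacuum energy holds without symmetry or fitting, and with zero sound speed (Theorem~\ref{t1}). We show that the existing scalar models cannot do this (Proposition~\ref{p1}), and we prove well-posedness and nonlinear stability (Theorem~\ref{t2}). To our knowledge the mechanism for the radiation is new.

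\section{Axial Torsion and the Gravitational Lagrangian}

We use signature $(-+++)$. Let $e^a$ be the tetrad, $\eta$ its volume form and $\eta_{ab}={}^*(e_a\wedge e_b)$. As in \cite{M3}, the axial torsion three-form $T$ and a Lorentz connection $\bar\omega^{ab}$ are independent fields. The Nieh-Yan density is a constant multiple of $dT$. We write
\begin{equation}
dT=\chi\,\eta,\qquad \mathcal R\,\eta=\bar R^{ab}\wedge\eta_{ab},
\end{equation}
and assume $\chi>0$. Up to conventions for signs and normalisations, the Lagrangian of \cite{M3} is
\begin{equation}
\mathcal L_0=\tfrac12\chi\mathcal R\,\eta-\tfrac12f(\phi)\,d\phi\wedge{}^*d\phi-\beta\phi^2dT-h(\phi)\,\eta ,\label{L0}
\end{equation}
plus a term quadratic in $b_a\wedge\bar\nabla e^a$, where $b_a$ is a two-form. The $b_a$ equation only makes this product vanish, and the term then drops out of all the other equations. The condition $\bar\nabla e^a=0$ used in \cite{M3} is thus an extra restriction on the solutions.

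To find all solutions we rescale the tetrad, as is usual in two-measure theories \cite{GK}. In units $\kappa=8\pi G=1$, put
\begin{equation}
\tilde e^a=\sqrt\chi\,e^a,\qquad dT=u\,\tilde\eta,\qquad X=-\tfrac12\tilde g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .\label{resc}
\end{equation}
Then $\tilde\eta=\chi^2\eta$, $u=1/\chi$ and $e^a=\sqrt u\,\tilde e^a$. The change $(e,T)\to(\tilde e,T)$ is local and has a local inverse, so it preserves the Euler-Lagrange equations. It gives
\begin{equation}
\mathcal L_0=\tfrac12\tilde{\mathcal R}\,\tilde\eta+(fX-\beta\phi^2)\,dT-hu^2\tilde\eta .
\end{equation}
The connection equation says that $\bar\omega$ is the Levi-Civita connection of $\tilde e$. Hence $\bar\nabla e^a=0$ exactly when $u$ is constant. The $T$ equation is $fX-\beta\phi^2-2hu=\lambda$, with $\lambda$ constant. The tetrad equation is Einstein's equation for a perfect fluid with $\rho+p=2ufX$ and $p=hu^2$, so that
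\begin{equation}
\rho=2u(\lambda+\beta\phi^2)+3hu^2 .
\end{equation}

Two difficulties follow. If $u$ is constant, as in \cite{M3}, then $\rho$ depends only on $\phi$. It is uniform on every surface orthogonal to the flow, so the dark matter cannot cluster. If $u$ is free to vary and $h\neq0$, the sound speed is
\begin{equation}
c_s^2=\frac{\partial p/\partial u}{\partial\rho/\partial u}=\frac{2p}{\rho+3p}.
\end{equation}
On the solution of \cite{M3} this is negative whenever $\rho_{DR}<3\rho_{vac}$ and $2\rho_{vac}<\rho_{DM}+2\rho_{DR}$. That solution therefore has a gradient instability in the late matter era.

We discard $h$ and replace the inactive two-forms $b_a$ by a single two-form gauge field $b$. Its field strength $\Omega$ is a closed three-form, locally equal to $db$, and is varied by $\delta\Omega=d\,\delta b$. Let $n$ be the unit one-form along $d\phi$. The Lagrangian we propose is
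\begin{equation}
\mathcal L_G=\tfrac12\chi\mathcal R\,\eta-(1-\chi)\left(\tfrac12f\,d\phi\wedge{}^*d\phi+\beta\phi^2dT\right)
-\tfrac34\left|{}^*(n\wedge\Omega)\right|^{4/3}\eta .\label{LG}
\end{equation}
Here $\beta\ge0$, and $f(\phi)$ is any smooth function bounded below by a positive constant. The choice $f=1$, $\beta=0$ is allowed.

The exponent in the last term is fixed by Weyl invariance. Under $e\to\sigma e$ we have $n\to\sigma n$, so ${}^*(n\wedge\Omega)$ is multiplied by $\sigma^{-3}$, while $\eta$ is multiplied by $\sigma^4$. In the variables (\ref{resc}) we therefore get
\begin{equation}
\mathcal L_G=\tfrac12\tilde{\mathcal R}\,\tilde\eta+(fX-\beta\phi^2)(dT-\tilde\eta)-\tfrac34|s|^{4/3}\tilde\eta,
\qquad \tilde n\wedge\Omega=s\,\tilde\eta .\label{LE}
\end{equation}

The first two terms of (\ref{LE}) are the model of Guendelman, Nissimov and Pacheva \cite{GNP}, with the Nieh-Yan density as the second volume form. The third resembles the standard Lagrangian of a radiation fluid \cite{Brown}, with $\Omega$ as the entropy current. The difference is that only the component of this current along $n$ appears. Its other three components act as Lagrange multipliers, and they remove the sound waves.

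\section{Scalar Field, Dirac Field and the Field Equations}

The total Lagrangian is $\mathcal L_G+\mathcal L_D$, with the Dirac term of \cite{M3},
\begin{equation}
\mathcal L_D=\mathcal K(e,\Psi)-c_\psi\sqrt\chi\;\overline\Psi\Psi\,\eta .
\end{equation}
Here $\mathcal K$ is the symmetrised massless Dirac four-form built with the Levi-Civita connection of $e$, and $\Psi$ is the field written $\phi\psi$ in \cite{M3}. The direct spin-torsion coupling is set to zero, as in the cosmological part of \cite{M3}. This is enforced by the gauge symmetry $T\to T+dC$.

The form $\mathcal K$ is invariant under $e\to\sigma e$, $\Psi\to\sigma^{-3/2}\Psi$. With $\tilde\Psi=\chi^{-3/4}\Psi$ we find
\begin{equation}
\mathcal L_D=\mathcal K(\tilde e,\tilde\Psi)-c_\psi\overline{\tilde\Psi}\tilde\Psi\,\tilde\eta ,\label{LD}
\end{equation}
in which $\chi$ no longer appears. Matter thus measures the metric $\tilde g$. \emph{From now on all metric notions refer to $\tilde g$, and we drop the tildes.}

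We consider smooth fields on $I\times\Sigma$, where $I$ is an interval and $\Sigma$ is a closed, connected, oriented three-manifold. We assume that $u>0$, that $s>0$, and that $\phi$ has a timelike gradient whose level sets are the slices of this product. In Appendix A we vary the independent fields and obtain the following result.

\begin{theorem}\label{t1}
In every such solution there is a function $t$ with $n=dt$, so that the metric takes the form $-dt^2+\gamma_t$. The spinor obeys the ordinary Dirac equation with constant mass $c_\psi$, and
\begin{equation}
G_{\mu\nu}=\Theta^{D}_{\mu\nu}+\rho_{DM}\,n_\mu n_\nu+\rho_{DR}\left(\tfrac43n_\mu n_\nu+\tfrac13g_{\mu\nu}\right)-\rho_{vac}\,g_{\mu\nu},\label{Ein}
\end{equation}
where $\Theta^D_{\mu\nu}$ is the Dirac stress tensor. If $V(t)$ is the volume of the slice $\Sigma_t$, then
\begin{equation}
\int_{\Sigma_t}\rho_{DM}\,dV=M_{DM},\qquad
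\rho_{DR}=\frac34\left(\frac{Q}{V(t)}\right)^{4/3},\qquad
\rho_{vac}=\lambda ,\label{laws}
\end{equation}
with constants $M_{DM}$, $Q$ and $\lambda$. The Nieh-Yan density is given by
\begin{equation}
\frac1\chi=1+\frac{\rho_{DM}}{2(\lambda+\beta\phi^2)} .\label{chi}
\end{equation}
Conversely, let a metric $-dt^2+\gamma_t$ and a spinor solve the Dirac equation, (\ref{Ein}) and (\ref{laws}), with $\lambda>0$, $Q>0$ and $\rho_{DM}>-2\lambda$. Then they come from a solution of $\mathcal L_G+\mathcal L_D$. This solution is unique up to the initial value of $\phi$ and gauge transformations.
\end{theorem}

Some remarks on these equations are in order.
\begin{itemize}
\item Neither $f$ nor $\beta$ appears in (\ref{Ein}) or (\ref{laws}), and none of $M_{DM}$, $Q$, $\lambda$ appears in the Lagrangian. Every positive triple occurs, for instance in a flat FRW universe on a torus.
\item The flow is geodesic. The dark pressure $p=\frac13\rho_{DR}-\lambda$ is uniform on each slice orthogonal to it, however inhomogeneous $\rho_{DM}$ may be. The sound speed is therefore zero, also beyond linear theory.
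\item The Dirac field feels the dark sector only through gravity. Restoring units, its mass is $c_\psi/\sqrt\kappa$, as in \cite{M3}, and this no longer requires $\chi$ to be constant. Here $\kappa$ serves as the unit of length and is not an integration constant.
\item Let $\theta$ be the expansion of the flow, and let a dot denote $\partial_t$ along it. Then
\begin{equation}
\dot\rho_{DM}+\theta\rho_{DM}=-\tfrac43\rho_{DR}\left(\theta-\dot V/V\right).\label{exch}
\end{equation}
The dark matter obeys the dust equation up to a source with zero spatial mean, which is proportional to $\rho_{DR}$.
\end{itemize}

\section{Dark Matter, Dark Radiation and their Stability}

In an FRW universe of any curvature $V\propto a^3$, so (\ref{laws}) gives
\begin{equation}
\rho_{DM}\propto a^{-3},\qquad\rho_{DR}\propto a^{-4},\qquad\rho_{vac}=\mbox{const}.\label{frw}
\end{equation}
This is the result of \cite{M3}. It now holds for all initial data and all amounts of ordinary matter, with one fixed Lagrangian.

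To compare with other theories, call such a splitting \emph{universal} if the three densities are determined by the state of the dark fields and obey (\ref{frw}) whatever amount of baryons is present. Call a dark fluid \emph{local} if
\[
p=P(\rho,\phi),\qquad\dot\phi=v(\rho,\phi),
\]
where $P$ and $v$ are fixed functions that may contain integration constants. Its rest-frame sound speed is $c_s^2=\partial P/\partial\rho$. This class contains k-essence \cite{GM}, the theory (\ref{L0}), and the perfect fluid models of \cite{LSV,CM,CMV,GSY,GNP,Silent}.

\begin{proposition}\label{p1}
A local dark fluid with a universal splitting and $\rho_{DM}>0$, $\rho_{DR}\geq 0$ has
\begin{equation}
c_s^2=\frac{4\rho_{DR}}{9\rho_{DM}+12\rho_{DR}} .\label{cs}
\end{equation}
In particular, if its sound speed vanishes then it contains no dark radiation.
\end{proposition}

\noindent\emph{Proof.} Put $H=\dot a/a$. Computing $\dot p$ once from (\ref{frw}) and once from $P$ gives
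\[
-\tfrac43H\rho_{DR}=-3H(\rho+p)\,c_s^2+v\,\partial P/\partial\phi .
\]
Changing the baryon density changes $H$ at a fixed state of the dark fields. The coefficients of $H$ must therefore agree. Since $\rho+p=\rho_{DM}+\frac43\rho_{DR}$, this is (\ref{cs}). \hfill$\Box$

\medskip
The obstruction is physically significant. Take $\rho_{DR}/\rho_{DM}=5\times10^{-6}$ today, which is about a tenth of a neutrino species. In the matter era (\ref{cs}) gives $c_s^2\simeq2\times10^{-6}/a$, with $a=1$ today. With $\Omega_mH_0^2\simeq0.14\,(3000\,{\rm Mpc})^{-2}$, the comoving Jeans wavenumber $\sqrt{3/2}\,aH/c_s$ is about $0.1\,{\rm Mpc}^{-1}$. A local universal model would stop the growth of dark matter on all smaller scales.

In the present theory there is no Jeans scale. Take $\Psi=0$ for the rest of this section, and let $K$ be the second fundamental form of the slices. The exact equations include
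\begin{equation}
\dot\rho=-\theta(\rho+p),\qquad\dot\theta=-|K|^2-\tfrac12(\rho+3p).\label{ray}
\end{equation}
For perturbations with zero mean about a flat FRW torus we have $\delta p=0$, and so
\[
\delta\dot\rho+3H\delta\rho+(\rho+p)\,\delta\theta=0,\qquad
\delta\dot\theta+2H\delta\theta+\tfrac12\delta\rho=0 .
\]
No spatial derivative occurs. Since $2\dot H=-(\rho+p)$, the quantity $\zeta=a^2(\delta\rho-2H\delta\theta)$ is independent of time. One more integration gives
\begin{equation}
\delta\rho=\frac{H}{a^3}\left[\zeta_1(x)+\zeta(x)\int\frac{a(\rho+p)}{2H^2}\,dt\right].
\end{equation}
This is the growth law known for fluids with zero sound speed \cite{SV}. In the matter era it gives $\delta\rho/\rho\propto a$ at every wavelength.

It remains to show that the nonlinear theory has enough solutions, and that its FRW solutions are stable. The following is proved in Appendix B.

\begin{theorem}\label{t2}
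Let $\Psi=0$, $\lambda>0$ and $Q>0$.

(i) Let $(\gamma,K)$ be smooth data on $\Sigma$ that satisfy the momentum constraint $\nabla^jK_{ij}=\nabla_i\theta$, where $\theta=\mathrm{tr}\,K$, and for which
\[
\rho_{DM}:=\tfrac12\left(R_\gamma+\theta^2-|K|^2\right)-\tfrac34(Q/V)^{4/3}-\lambda>0 .
\]
Then (\ref{Ein}) and (\ref{laws}) have a unique smooth solution $-dt^2+\gamma_t$ with these data for short times. It depends continuously on the data.

(ii) Take an FRW solution on $\Sigma$, of any spatial curvature, with $\rho_{DM}>0$ and $a(t)\to\infty$. Suppose that data as in (i) are sufficiently close to its data in the $C^6$ topology, and that $\lambda$ and $Q$ are sufficiently close to its constants. Then the solution exists for all $t\ge0$, is future causally geodesically complete, and has $\rho_{DM}>0$ everywhere. With $\nu=\sqrt{\lambda/3}$, the metric $e^{-2\nu t}\gamma_t$ converges to a Riemannian metric, $\chi\to1$, and
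\begin{equation}
\rho=\lambda+\mu(x)\,e^{-3\nu t}+\sigma\,e^{-4\nu t}+O(e^{-9\nu t/2}),\label{asym}
\end{equation}
where $\mu$ is a positive function on $\Sigma$ and $\sigma$ is a positive constant.
\end{theorem}

The twelve functions $(\gamma,K)$ are subject to three constraints and three spatial coordinate choices. The remaining six describe the two graviton polarisations and one scalar degree of freedom. The dark radiation adds only the number $Q$. The constant Nieh-Yan density assumed in \cite{M3} reappears as the late-time limit.

\section{Discussion}

We have shown that a torsion-curvature Lagrangian can give dark matter, dark radiation and vacuum energy in inhomogeneous space-times, with three independent integration constants and no pressure gradient. The mechanism has two steps. The torsion equation turns $\phi$ into a geodesic clock. The equation for $b$ then makes the density of $\Omega$ uniform on the slices of that clock, and flux conservation fixes its value.

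The second step does not depend on the exponent $4/3$. If $\frac34s^{4/3}$ in (\ref{LE}) is replaced by any $\varepsilon(s)$ with $\varepsilon''\neq0$, the proof of Theorem~\ref{t1} goes through unchanged. The new component then has density $\varepsilon(Q/V)$ and pressure $s\varepsilon'-\varepsilon$. Any such barotropic expansion law can therefore be realised with zero sound speed. Weyl invariance selects radiation.

Dark radiation has been obtained in other ways. In brane cosmology it is an integration constant that comes from a five-dimensional bulk \cite{BDEL}. It also appears in the FRW solutions of some Poincar\'e gauge theories \cite{Barker} and of mimetic gauge theory \cite{Gorji}, which have additional dynamical fields. Generalised unimodular gravity gives a fluid of any constant equation of state by restricting general covariance \cite{BK}, and mimetic k-essence reproduces general irrotational fluids \cite{JSVY}. Closest in spirit to our mechanism are the cuscuton \cite{ACG}, which changes the expansion without adding a local degree of freedom, and Magueijo's global variables on the leaves of a foliation \cite{Mag}. In the latter work the foliation is given in advance and the effective source is dark matter. Here the foliation comes from a covariant Lagrangian, and the global variable is the radiation. Future stability for ordinary dust with a cosmological constant is due to Had\v{z}i\'c and Speck \cite{HS}. Their theorem allows vorticity, but does not cover a pressure that depends on the volume.

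The result has definite limits. Although the Lagrangian is local, the pressure responds instantaneously to the total volume of a slice. This is how Proposition~\ref{p1} is avoided. On non-compact slices a boundary condition on $\Omega$ is needed, since the local equations leave $s(t)$ free. For FRW-symmetric fields, $d\Omega=0$ gives $s\propto a^{-3}$ in any topology. Theorem~\ref{t2} does not include the Dirac field as a source. Far from FRW the geodesic flow can form caustics, as any dust does, and (\ref{exch}) does not keep $\rho_{DM}$ positive in very deep voids. Finally, the theory does not predict the values of the three constants, and we have not fitted it to observations.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

Here we prove Theorem~\ref{t1} by varying (\ref{LE}) and (\ref{LD}). Orientations are chosen so that $\phi$ increases to the future and $\eta=n\wedge dV$.

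The connection appears only in the Palatini term, so it is the Levi-Civita connection. The spinor appears only in (\ref{LD}), so it obeys the Dirac equation and $\Theta^D_{\mu\nu}$ is conserved.

Variation of $T$ gives $d(fX-\beta\phi^2)=0$, that is,
\begin{equation}
fX=\lambda+\beta\phi^2 .\label{A1}
\end{equation}
Thus $X$ is a function of $\phi$, and $n=d\phi/\sqrt{2X}=dt$ for a function $t(\phi)$. As $dt$ has unit length, its normal lines are geodesics. In coordinates carried along them the metric is $-dt^2+\gamma_t$.

Variation of $b$ changes the Lagrangian by $-s^{1/3}n\wedge d\,\delta b$. Hence
\begin{equation}
d(s^{1/3}n)=0,\qquad\mbox{or}\qquad ds\wedge dt=0 .\label{A2}
\end{equation}
So $s$ is constant on each slice. The pull-back of $\Omega$ to $\Sigma_t$ is $s\,dV$, and the flux of a closed form is independent of $t$. Therefore
\begin{equation}
s(t)\,V(t)=\int_{\Sigma_t}\Omega=:Q .\label{A3}
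\end{equation}

Under a variation of the metric, with $\phi$, $T$ and $\Omega$ fixed,
\[
\delta\eta=-\tfrac12g_{\mu\nu}\delta g^{\mu\nu}\eta,\qquad
\delta X=-Xn_\mu n_\nu\delta g^{\mu\nu},\qquad
\delta s=\tfrac12s\,(g_{\mu\nu}+n_\mu n_\nu)\delta g^{\mu\nu}.
\]
Using (\ref{A1}), the last two terms of (\ref{LE}) vary by $-\frac12\Theta_{\mu\nu}\delta g^{\mu\nu}\eta$, where
\begin{equation}
\Theta_{\mu\nu}=2(u-1)fX\,n_\mu n_\nu-\lambda g_{\mu\nu}+s^{4/3}\left(n_\mu n_\nu+\tfrac14g_{\mu\nu}\right).\label{A4}
\end{equation}
This is (\ref{Ein}) with $\rho_{DM}=2(u-1)(\lambda+\beta\phi^2)$ and $\rho_{DR}=\frac34s^{4/3}$. Equation (\ref{chi}) and the last two laws in (\ref{laws}) follow.

By the Bianchi identity $\Theta_{\mu\nu}$ is conserved, so $\dot\rho=-\theta(\rho+p)$. Inserting $\dot\rho_{DR}=-\frac43\rho_{DR}\dot V/V$ gives (\ref{exch}). Since $\partial_t(dV)=\theta\,dV$, integration of (\ref{exch}) over $\Sigma_t$ shows that $M_{DM}$ is constant.

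For the converse, solve $\dot\phi=\sqrt{2(\lambda+\beta\phi^2)/f}$. The right side is positive and grows at most linearly, so $\phi(t)$ exists on all of $I$. Define $u=1/\chi>0$ by (\ref{chi}), put $s=Q/V$, and set
\begin{equation}
T=\int^t(u\,dV)\,dt',\qquad\Omega=s\,dV+dt\wedge j,\qquad d_\Sigma\,j=\partial_t(s\,dV).
\end{equation}
The three-form $\partial_t(s\,dV)$ has zero integral over $\Sigma$. Hodge theory for a fixed metric on $\Sigma$ therefore gives a solution $j$ that is smooth in $t$. Then $dT=u\eta$, $d\Omega=0$ and $n\wedge\Omega=s\eta$. The equations (\ref{A1}), (\ref{A2}) and the Einstein equation hold by construction.

Only the $\phi$ equation $\mathcal E_\phi=0$ remains. A diffeomorphism generated by a compactly supported vector field $\xi$ changes $\Omega$ by $d(\iota_\xi\Omega)$, which is an allowed variation. As all the other equations hold, invariance of the action gives $\int\mathcal E_\phi\,\xi^\mu\partial_\mu\phi=0$ for every $\xi$. Since $d\phi\ne0$, we get $\mathcal E_\phi=0$.

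Once $\phi(t)$ is chosen, $T$ is fixed up to a closed form, and $\Omega$ up to a closed form $d\phi\wedge j'$. Both changes leave the Lagrangian invariant. This completes the proof.

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

Here we prove Theorem~\ref{t2}. We use the self-dual connection in a parallel propagated frame. Hyperbolic reductions of this kind are due to \cite{ILR,YS,FS}, and geodesic frames were used for future stability in \cite{Four}.

\paragraph{Evolution equations.}
An oriented three-manifold is parallelisable. Choose an orthonormal coframe $e^I$, $I=1,2,3$, on the initial slice, and transport it parallel to the flow. In this appendix $d$ and $\star$ are the exterior derivative and Hodge operator of a slice, and $(\xi\times\zeta)^I=\epsilon_{IJL}\xi^J\wedge\zeta^L$. For $\xi^I=\xi_{IJ}e^J$ one has
\begin{equation}
\star e=\tfrac12e\times e,\qquad(\xi\times e)^I=(\xi_{LL}\delta_{IM}-\xi_{MI})\star e^M .\label{B1}
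\end{equation}
Write the connection as $\omega^I{}_0=K^I=K_{IJ}e^J$ and $\omega^I{}_J=-\epsilon_{IJL}\Gamma^L$. Put $\theta=K_{II}$ and
\[
A=\Gamma+iK,\qquad F=dA+\tfrac12A\times A,\qquad\star F^I=B_{IJ}e^J .
\]
The connection is torsion free exactly when $\dot e=K$ and
\begin{equation}
\mathcal T:=de+\Gamma\times e=0,\qquad\mathcal S:=K^I\wedge e^I=0 .\label{B2}
\end{equation}
In that case the second structure equation gives
\[
\re B_{IJ}=-\tfrac14\epsilon_{ILP}\epsilon_{JMN}R_{LPMN},\qquad\im B_{IJ}=\tfrac12\epsilon_{JMN}R^I{}_{0MN},
\]
\[
\dot\Gamma^I=\im B_{JI}\,e^J,\qquad\dot K^I=R^I{}_{00J}\,e^J .
\]
So $\re B$ is symmetric, $\im B$ is traceless, and
\[
G_{00}=-B_{II},\quad G_{0N}=-\epsilon_{NIJ}\im B_{IJ},\quad R_{IJ}=R^I{}_{00J}+\re B_{IJ}-B_{LL}\delta_{IJ}.
\]
The Einstein equations are $G_{00}=\rho$, $G_{0N}=0$ and $R_{IJ}=\frac12(\rho-p)\delta_{IJ}$. Our problem is therefore equivalent to the system
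\begin{equation}
\dot e=K,\qquad\dot A=-i\left[\star F+\tfrac12(\rho+p)e\right],\qquad\dot\rho=-\theta(\rho+p),\label{B3}
\end{equation}
with $p=\frac14(Q/V)^{4/3}-\lambda$ and $V=\int e^1\wedge e^2\wedge e^3$, together with (\ref{B2}) and
\begin{equation}
c_0:=B_{II}+\rho=0,\qquad c_I:=\epsilon_{IJL}B_{JL}=0 .\label{B4}
\end{equation}

The only spatial derivative in (\ref{B3}) is $-i\star dA$. This operator is skew-adjoint, because $\int\bar\xi\wedge d\xi$ is real for every complex one-form $\xi$. Hence (\ref{B3}) is a quasilinear symmetric hyperbolic system for $(e,A,\rho)$.

We use the standard theory of such systems \cite{Kato,Taylor}. On a closed three-manifold, data in the Sobolev space $W^{4,2}$ have a unique local solution, which depends continuously on the data and is smooth if they are. It continues as long as its $W^{4,2}$ norm stays bounded and the symmetriser, here $\gamma$, stays uniformly positive. The only unusual term in (\ref{B3}) is the number $p$. It has no spatial derivatives and is a smooth function of $V$, which is Lipschitz in $L^2$ on bounded subsets of $W^{4,2}$. The usual iteration and energy estimates therefore apply unchanged.

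\paragraph{Constraints.}
The data in (i) satisfy (\ref{B2}) and (\ref{B4}), with $\Gamma$ the Levi-Civita connection of $\gamma$. For any smooth solution of (\ref{B3}), equation (\ref{B1}) gives
\begin{equation}
\begin{aligned}
\dot{\mathcal T}^I&=\im(F+\star F\times e)^I=\im(\epsilon_{IMN}c_N+c_0\delta_{IM})\star e^M,\\
\dot{\mathcal S}&=\re c_M\star e^M .
\end{aligned}\label{B5}
\end{equation}
Let $\mathcal D=d+A\times$, acting on all frame indices, and let $\partial_I$, $\mathcal D_I$ denote frame components. Write $\approx$ for equality up to terms linear in the undifferentiated quantities $\mathcal T,\mathcal S,c_0,c_I$ and their conjugates.

We have $\mathcal De=\mathcal T+iK\times e$, and so $\mathcal D(\star e)=\mathcal De\times e\approx0$. The identity $\mathcal DF=0$ then gives $\mathcal D_JB_{IJ}\approx0$. In the identity $\dot F=\mathcal D\dot A$, the term $B_{IJ}(K\times e)^J$ occurs on both sides and cancels. Since $\partial_Lp=0$, what remains is
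\[
\dot B_{IM}\approx-i\epsilon_{LJM}\left(\mathcal D_LB_{IJ}+\tfrac12\delta_{IJ}\partial_L\rho\right)+\tfrac12(\rho+p)(\theta\delta_{IM}-K_{MI}).
\]
Take the trace and the antisymmetric part. Using the equation for $\dot\rho$, and $\mathcal D_IB_{IN}\approx\epsilon_{INM}\partial_Ic_M$, we obtain
\begin{equation}
\dot c_0\approx i\,\partial_Lc_L,\qquad\dot c_N\approx-i\,\partial_Nc_0-i\epsilon_{NIM}\partial_Ic_M .\label{B6}
\end{equation}
The principal coefficient matrices of (\ref{B6}) are Hermitian. Thus (\ref{B5}) and (\ref{B6}) form a linear homogeneous symmetric hyperbolic system with zero data, and the constraints hold at all times. This proves (i).

\paragraph{Late times.}
Put $\ell=e^{\nu t}$ and define
\[
E=e/\ell,\quad k=K-\nu e,\quad\alpha=\Gamma+ik,\quad z=\ell^{3/2}(\theta-3\nu),\quad r=\ell^3(\rho-\lambda).
\]
Let $V_E=V/\ell^3$ and $\varpi=\ell^4(p+\lambda)=\frac14(Q/V_E)^{4/3}$. By (\ref{B1}) and (\ref{B2}),
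\[
\star F=\star\left(d\alpha+\tfrac12\alpha\times\alpha\right)-\nu(\theta-3\nu)e+\nu k-\nu^2e .
\]
On two-forms $\star=\ell^{-1}\star_E$, where the subscript refers to the metric of the coframe $E$. Equations (\ref{B3}) and (\ref{ray}) now become
\begin{equation}
\begin{aligned}
\dot E&=\ell^{-1}k,\\
\dot\alpha&=-2i\nu k-i\ell^{-1}\star_E\left(d\alpha+\tfrac12\alpha\times\alpha\right)
+i\left(\nu\ell^{-1/2}z-\tfrac12\ell^{-2}r-\tfrac12\ell^{-3}\varpi\right)E,\\
\dot z&=-\tfrac12\nu z-\ell^{-1/2}|k|_E^2-\tfrac12\ell^{-3/2}r-\tfrac32\ell^{-5/2}\varpi,\\
\dot r&=-3\nu\ell^{-1}\varpi-\ell^{-3/2}z\left(r+\ell^{-1}\varpi\right).
\end{aligned}\label{B7}
\end{equation}

Fix a global frame of vector fields on $\Sigma$ and the metric that makes it orthonormal. Let $L$ run over all products of at most four Lie derivatives along this frame. These operators commute with $d$. Define
\[
\mathcal E=\sum_L\left(\int\overline{L\alpha^I}\wedge\star_EL\alpha^I+\|LE\|^2+\|Lz\|^2+\|Lr\|^2\right),
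\]
where $\|\cdot\|$ is the $L^2$ norm of the fixed metric. Suppose that
\begin{equation}
\mathcal E\le\mathcal E_*+1,\qquad\det E\ge\delta/2\label{B8}
\end{equation}
for some constants $\mathcal E_*,\delta>0$. Then $\mathcal E$ is equivalent to the squared $W^{4,2}$ norm of $(E,\alpha,z,r)$. Below, $C$ depends only on $\mathcal E_*$, $\delta$, and positive upper and lower bounds for $\nu$ and $Q$. The contributions to $\dot{\mathcal E}$ are as follows.
\begin{itemize}
\item The terms $-2i\nu k$ and $-\frac12\nu z$ contribute non-positive amounts.
\item The term $-i\ell^{-1}\star_Ed(L\alpha)$ contributes zero, by skew-adjointness.
\item The commutator $\ell^{-1}[L,\star_E]\,d\alpha$ has $L^2$ norm at most $C\ell^{-1}$, by the Moser inequalities \cite{Taylor}. The time derivative of $\star_E$ is bounded pointwise by $C\ell^{-1}$.
\item Every other term is a smooth function of the undifferentiated unknowns and of $\varpi$, multiplied by $\ell^{-1/2}$ or a faster decaying power. Its $W^{4,2}$ norm is at most $C\ell^{-1/2}$.
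\end{itemize}
Also $\ell^3\rho_{DM}=r-3\varpi/\ell$ and $|\dot\varpi|\le C\ell^{-1}$. In the time derivative of $\ell^3\rho_{DM}$ the terms $3\nu\varpi/\ell$ cancel. Altogether, under (\ref{B8}),
\begin{equation}
\dot{\mathcal E}\le C\ell^{-1/2},\qquad|\dot E|\le C\ell^{-1},\qquad\left|\partial_t(\ell^3\rho_{DM})\right|\le C\ell^{-3/2}.\label{B9}
\end{equation}
All three bounds are integrable in $t$.

For the FRW solution in (ii), the Friedmann equation gives $\dot a/a=\nu+O(a^{-2})$. Hence $a/\ell$ has a positive limit, $k$ and $z$ tend to zero, $r$ is bounded, and $\Gamma$ is constant in time. So there are $\mathcal E_*$ and $\delta$ such that, for all $t\ge0$,
\begin{equation}
\mathcal E<\mathcal E_*,\qquad\det E>\delta,\qquad\ell^3\rho_{DM}>\delta .\label{B10}
\end{equation}

Choose $t_0$ so large that the bounds (\ref{B9}), integrated over $[t_0,\infty)$, allow $\mathcal E$ to increase by less than $\frac12$, and $\det E$ and $\ell^3\rho_{DM}$ to decrease by less than $\delta/4$. Data that are close in $C^6$ give initial values of $(e,A,\rho)$ that are close in $W^{4,2}$. By continuous dependence, a sufficiently close solution exists on $[0,t_0]$ and satisfies (\ref{B10}) there. After $t_0$, the estimates (\ref{B9}) improve (\ref{B8}) strictly, so (\ref{B8}) never fails. The solution therefore exists for all $t\ge0$, with $\ell^3\rho_{DM}>\frac34\delta$.

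Integrating (\ref{B9}) gives
\[
E=E_\infty+O(\ell^{-1}),\qquad\ell^3\rho_{DM}=\mu+O(\ell^{-3/2}),\qquad3\varpi=\sigma+O(\ell^{-1}),
\]
with $E_\infty$ non-degenerate. This proves (\ref{asym}) and the convergence of $\ell^{-2}\gamma_t$. Equation (\ref{chi}) gives $\chi\to1$.

Finally, $K_{IJ}=\nu\delta_{IJ}+O(\ell^{-1})$ is positive definite at late times. Along a causal geodesic with affine parameter $\tau$ and spatial velocity $v$, we then have $d^2t/d\tau^2=-K(v,v)\le0$. So $dt/d\tau$ stays bounded. As $\Sigma$ is compact, every future inextendible causal geodesic reaches all large values of $t$, and hence has infinite affine length. This proves (ii).

\end{document}
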